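\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\weak}{\rightsquigarrow}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\nucirc}{\nu^{\mathrm{circ}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\title[Circular law for exchangeable matrices: a short proof]
{A short proof of the circular law for~exchangeable~random~matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

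\begin{abstract}
  Adamczak, Chafa\"{\i} and Wolff proved the circular law for random matrices
  with exchangeable entries. We give a short elementary proof of their
  theorem. The characteristic polynomial is compared, one row at a time, with
  an explicit second moment. The argument needs only a variance bound and the
  Littlewood--Offord lemma of Erd\H{o}s and Kleitman, and it never considers
  the limiting distribution of the singular values. It also lowers the moment
  assumption from order $20+\delta$ to order $4+\delta$, as those authors
  conjectured, and it allows complex entries.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $A$ be an $n\times n$ complex matrix with eigenvalues
$\lambda_1,\ldots,\lambda_n$, repeated according to multiplicity. Its spectral
measure is
\[
  \nu_A=\frac1n\sum_{k=1}^n\delta_{\lambda_k}.
\]
When $\sqrt n A$ has i.i.d.\ centered entries of variance one, $\nu_A$
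approaches the uniform law $\nucirc$ on the unit disc as $n\to\infty$. This is
the \emph{circular law}. It was proved in this generality by Tao and Vu
\cite{TV}, after work of Girko \cite{Girko}, Bai \cite{Bai}, G\"otze and
Tikhomirov \cite{GT} and others; see the survey \cite{BC}. Rudelson and
Tikhomirov \cite{RT} extended it to very sparse matrices, and Sah, Sahasrabudhe
and Sawhney \cite{SSS} found a much simpler proof of that extension.

Adamczak, Chafa\"{\i} and Wolff \cite{ACW} showed that independence can be
replaced by exchangeability, that is, by invariance of the law under all
permutations of the $n^2$ entries. Their proof has three parts. The limiting
singular value distribution of $A-z\id$ is transferred from the Gaussian case
by Chatterjee's invariance principle \cite{Chatterjee}. The intermediate
singular values are bounded by means of Talagrand's inequality on the symmetric
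group. The smallest singular value is bounded using the same inequality, an
estimate of the operator norm, and the Berry--Esseen form of the combinatorial
central limit theorem.

The proof given here uses none of these tools. The first two parts are replaced
by one direct computation of the determinant. For the third, a very crude bound
is then enough, and it follows from a single small ball inequality. Apart from
textbook facts, the only result we quote is the Erd\H{o}s--Kleitman lemma,
stated in Section~\ref{se:comb}.

\subsection*{Main results}

Let $\bfx^{(n)}$ be a deterministic $n\times n$ complex matrix such that
\begin{itemize}
\item[(A1)] $\sum_{i,j}\bfx^{(n)}_{ij}=0$;
\item[(A2)] $\sum_{i,j}|\bfx^{(n)}_{ij}|^2=n^2$;
\item[(A3)] $K_n:=\max_{i,j}|\bfx^{(n)}_{ij}|\le \sqrt n/\log^5 n$.
\end{itemize}
Note that $K_n\ge1$ by (A2). Given a uniform random permutation $\pi_n$ of the
$n^2$ positions, set
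\begin{equation}\label{eq:model}
  X^{(n)}=\big(\bfx^{(n)}_{\pi_n(i,j)}\big)_{1\le i,j\le n}.
\end{equation}
We begin with the auxiliary bound on the smallest singular value
$s_n(M)=\min_{|v|=1}|Mv|$.

\begin{theorem}[Smallest singular value]\label{th:ssv}
  For each $z\in\C\setminus\{0\}$ there is $n_z$ such that, if $n\ge n_z$ and
  \textup{(A1)--(A3)} hold, then
  \[
    \p\big(s_n(X^{(n)}-z\sqrt n\,\id)\le n^{-9\log n}\big)
    \le \frac{C}{\sqrt{\log n}}.
  \]
\end{theorem}

We write $\nu_n\weak\nu$ if $\int f\,d\nu_n\to\int f\,d\nu$ in probability for
every bounded continuous function $f$. The main results are the next two
theorems.

\begin{theorem}[Circular law for shuffled matrices]\label{th:circ}
  Suppose that \textup{(A1)--(A3)} hold for all large $n$, and let
  $A^{(n)}=n^{-1/2}X^{(n)}$. Then $\nu_{A^{(n)}}\weak\nucirc$.
\end{theorem}

Now let $Y^{(n)}$ be any $n\times n$ random matrix with exchangeable complex
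entries, and put
\[
  \mu_n=\frac1{n^2}\sum_{i,j}Y^{(n)}_{ij},
  \qquad
  \sigma_n^2=\frac1{n^2}\sum_{i,j}|Y^{(n)}_{ij}-\mu_n|^2 .
\]

\begin{theorem}[Circular law for exchangeable matrices]\label{th:circ2}
  Suppose that $\sigma_n>0$ almost surely for all large $n$ and that, for some
  $\delta>0$,
  \[
    \limsup_{n\to\infty}
    \E\big(\sigma_n^{-1}|Y^{(n)}_{11}-\mu_n|\big)^{4+\delta}<\infty .
  \]
  Then $B^{(n)}=n^{-1/2}\sigma_n^{-1}(Y^{(n)}_{ij}-\mu_n)_{1\le i,j\le n}$
  satisfies $\nu_{B^{(n)}}\weak\nucirc$.
\end{theorem}

\subsection*{Discussion and open problems}

\subsubsection*{Assumptions}
Theorems~\ref{th:circ} and~\ref{th:circ2} contain Theorems~1.2 and~1.3 of
\cite{ACW}, where the entries are real and the assumptions are
$K_n=\mathcal O(n^{1/(10+\delta)})$ and a moment of order $20+\delta$. They also
confirm the conjecture made there that $K_n=\mathcal O(n^{1/(2+\delta)})$ and a
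moment of order $4+\delta$ suffice. As observed in \cite{ACW}, the assumption
$K_n=\mathcal O(\sqrt n)$ is too weak, so (A3) is optimal up to the logarithmic
factor. We do not know whether $K_n=o(\sqrt n)$ is enough. For bounded $K_n$,
the estimate on $s_n$ in \cite[Theorem~1.1]{ACW} is much sharper than
Theorem~\ref{th:ssv}. The circular law does not require that estimate, and we do
not reprove it.

\subsubsection*{The determinant}
Comparing a squared determinant with its expectation is an old idea in the study
of permanent estimators \cite{FRZ,CV}. The closest work is that of Han and Song
\cite{HS}, who recently derived circular laws from such a comparison. They
combine a fourth moment bound for the determinant with concentration of its
logarithm. Their circular law is for independent entries, under a regularity
condition that excludes atoms, and so does not cover \eqref{eq:model}.

We make the comparison differently. Start from a matrix of independent signs,
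replace its rows one by one by those of $X^{(n)}$, and follow the Gram
determinant \emph{averaged over the signs not yet replaced}. If $m$ rows are set
aside, this average is, as a function of the current row, a quadratic form whose
trace is at least $m$ times its norm. A variance bound then shows that each
replacement hardly changes it. Row replacement and the base times height formula
are themselves standard; see \cite{TV,NV}.

\subsubsection*{The smallest singular value}
The proof of Theorem~\ref{th:ssv} is a stripped-down combination of known ideas.
The reduction to distances is due to Rudelson and Vershynin \cite{RV}. Splitting
vectors by the scale at which their coordinates drop is usual for sparse
matrices \cite{GT,TV08}. Almost constant vectors and switchings of pairs of
entries come from work on regular digraphs \cite{Cook,LLTTY}; see \cite{LLY} for
zero-one matrices with independently shuffled rows. Our version is short because
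we can afford to lose a power of $n$ at each scale, and because one inequality,
Lemma~\ref{le:smallball}, serves at all scales.

\subsection*{Outline}
Section~\ref{se:comb} gives two inequalities for a single shuffled row. The
first is used in Section~\ref{se:det} to evaluate a regularized determinant. The
second is used in Section~\ref{se:ssv} to prove Theorem~\ref{th:ssv}, which
removes the regularization. Sections~\ref{se:circ} and~\ref{se:circ2} deduce
Theorems~\ref{th:circ} and~\ref{th:circ2}.

\subsection*{Notations}
The letters $C,c$ stand for positive absolute constants that may change from
line to line. We write $|v|$ and $|v|_\infty$ for the Euclidean and supremum
norms, $\|T\|$ and $\|T\|_{\HS}$ for the operator and Hilbert--Schmidt norms,
$e_i$ for the coordinate vectors, and $\one=(1,\ldots,1)$. We abbreviate
$X^{(n)},K_n$ to $X,K$. Given $z\in\C$, we put
\[
  w=z\sqrt n,\qquad M=X-w\id .
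\]
The rows of $X$ and $M$, viewed as vectors of $\C^n$, are $X_i$ and
$R_i=X_i-we_i$. Throughout the proofs $n$ exceeds a threshold that depends only
on $z$.

\section{Combinatorial inequalities for one row}\label{se:comb}

A \emph{shuffle} of $y\in\C^n$ is the vector $\xi=(y_{\pi(a)})_{a\le n}$, where
$\pi$ is a uniform random permutation. Put
\[
  \mu(y)=\frac1n\sum_a y_a,\qquad
  \sigma(y)^2=\frac1{n-1}\sum_a|y_a-\mu(y)|^2 .
\]
Then $\xi$ has mean $\mu(y)\one$ and covariance matrix $\sigma(y)^2\Pi$, where
$\Pi$ is the orthogonal projection onto $\one^\perp$.

Call the multiset of the entries of a row its \emph{content}. The law of $X$ is
invariant under permutations within rows. Therefore
\begin{equation}\label{eq:indep}
  \text{given the contents of all rows, $X_1,\ldots,X_n$ are independent
  shuffles.}
\end{equation}
About the contents we need only
\begin{equation}\label{eq:content}
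  \E|\mu(X_i)|^2\le\frac1n,\qquad
  \E|\sigma(X_i)^2-1|\le\frac{CK}{\sqrt n}.
\end{equation}
Indeed, the mean of $n$ draws without replacement has variance at most $1/n$
times the variance of the population. Apply this to the entries of $\bfx^{(n)}$,
and to their squared moduli, which have mean $1$ and variance at most $K^2$.
Then use $\frac{n-1}{n}\sigma(y)^2=\frac1n|y|^2-|\mu(y)|^2$.

The next lemma is well known; its sharp form is due to Diaconis and Shahshahani
\cite{DS}. We recall the martingale proof.

\begin{lemma}[Poincar\'e inequality]\label{le:poincare}
  Let $\pi$ be a uniform random permutation of $\{1,\ldots,n\}$, let $f$ be a
  real function, and let $\gamma_{ab}=\E(f(\pi)-f(\pi\tau_{ab}))^2$, where
  $\tau_{ab}$ transposes $a$ and $b$. Then
  $\Var f(\pi)\le\frac1n\sum_{a<b}\gamma_{ab}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:poincare}]
  Let $f_t(\pi)=\E(f(\pi)\mid\pi(1),\ldots,\pi(t))$, and let
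  $\pi'=\pi\tau_{tb}$ with $b$ uniform in $\{t,\ldots,n\}$. Given
  $\pi(1),\ldots,\pi(t-1)$, the pair $(\pi,\pi')$ is exchangeable and $\pi'(t)$
  is independent of $\pi$. So $f_t(\pi)-f_t(\pi')$ is the conditional
  expectation of $f(\pi)-f(\pi')$ given $\pi(1),\ldots,\pi(t),\pi'(t)$, and
  \[
    2\,\E(f_t(\pi)-f_{t-1}(\pi))^2=\E(f_t(\pi)-f_t(\pi'))^2
    \le\frac1{n-t+1}\sum_{b>t}\gamma_{tb}.
  \]
  Summing over $t$ bounds $2\Var f(\pi)$. The indices can be revealed in any
  order, and averaging over the orders replaces each $\gamma_{tb}$ by
  $\bar\gamma=\binom n2^{-1}\sum_{a<b}\gamma_{ab}$. Thus
  $2\Var f(\pi)\le(n-1)\bar\gamma$.
\end{proof}

\begin{lemma}[Norm of a linear image]\label{le:norm}
  Let $\xi$ be a shuffle of $y$, where $|y|_\infty\le K$. Let $h\in\C^n$, let
  $T$ be an $n\times n$ matrix with $\|T\|\le1$, and put
  $D=(|Th|^2+\|T\|_{\HS}^2)^{1/2}$. Then
  \[
    \E\big||T(\xi+h)|-D\big|\le 6K+1+\sqrt n\,|\mu(y)|+|\sigma(y)-1|\,D .
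  \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:norm}]
  We use convexity in the usual way \cite[Chapter~3]{BLM}. Let $F=|T(\xi+h)|$,
  and let $F_{ab}$ be its value after swapping $\xi_a$ and $\xi_b$. Choose a unit
  vector $u$ with $F=\Re\langle T(\xi+h),u\rangle$, and set $v=T^*u$. Then
  $F-F_{ab}\le2K|v_a-v_b|$, while $\sum_{a<b}|v_a-v_b|^2\le n|v|^2\le n$. As
  $F-F_{ab}$ has a symmetric law, Lemma~\ref{le:poincare} gives
  \[
    \Var F\le\frac2n\sum_{a<b}\E(F-F_{ab})_+^2\le 8K^2 .
  \]
  Hence $\E|F-(\E F^2)^{1/2}|\le2(\Var F)^{1/2}\le6K$. Moreover,
  \[
    \E F^2=|T(h+\mu(y)\one)|^2+\sigma(y)^2\|T\Pi\|_{\HS}^2 .
  \]
  Since $|T\one|\le\sqrt n$ and $\|T-T\Pi\|_{\HS}\le1$, the triangle inequality
  in $\R^2$ shows that $(\E F^2)^{1/2}$ is within
  $\sqrt n|\mu(y)|+|\sigma(y)-1|D+1$ of $D$.
\end{proof}

For anti-concentration we use the lemma of Erd\H{o}s \cite{Erdos} in the complex
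form of Kleitman \cite{Kleitman}: \emph{if $c_1,\ldots,c_N\in\C$ have modulus at
least $s>0$, then the sum $\pm c_1\pm\cdots\pm c_N$ with independent uniform
signs lies in a given open disc of radius $s$ with probability at most}
\[
  2^{-N}\binom{N}{\lfloor N/2\rfloor}\le(N+1)^{-1/2}.
\]
Say that $v\in\C^n$ is \emph{$(k,\rho)$-spread} if there are $k$ disjoint pairs
of indices $\{a,b\}$ with $|v_a-v_b|\ge\rho$.

\begin{lemma}[Small ball inequality]\label{le:smallball}
  Let $n\ge11$, and let $\xi$ be a shuffle of $y$, where $|y|_\infty\le K$ and
  $\sigma(y)^2\ge3/4$. If $v$ is $(k,\rho)$-spread, with $k\ge1$ and $\rho>0$,
  then for every $t\in\C$,
  \[
    \p\Big(\Big|\sum_a\xi_av_a-t\Big|<\frac\rho2\Big)
    \le\Big(1+\frac{k}{40K^2}\Big)^{-1/2}.
  \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:smallball}]
  Fix $k$ pairs as in the definition. Call such a pair $\{a,b\}$ active if
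  $|\xi_a-\xi_b|\ge1$, and let $N$ be the number of active pairs. Swapping the
  entries of $\xi$ within each pair, independently with probability $1/2$,
  preserves the law of $\xi$. Given $\xi$ and the swaps in the inactive pairs,
  the sum becomes a constant plus $N$ terms
  $\pm\frac12(\xi_a-\xi_b)(v_a-v_b)$ with independent signs. By the
  Erd\H{o}s--Kleitman lemma and Jensen's inequality, our probability is at most
  $(\E\frac1{N+1})^{1/2}$.

  Let $q$ be the probability that a given pair is active, and let
  $\theta=\E N=kq\le n/2$. From
  $\frac32\le2\sigma(y)^2=\E|\xi_a-\xi_b|^2\le1+4K^2q$ we get $q\ge1/(8K^2)$.
  Two given pairs are both active with probability at most
  \[
    \frac{(qn(n-1))^2}{n(n-1)(n-2)(n-3)}\le q^2\Big(1+\frac6n\Big),
  \]
  so $\E N(N+1)\le\theta^2(1+6/n)+2\theta\le\theta^2+5\theta$. By the
  Cauchy--Schwarz inequality,
  \[
    \E\frac{N}{N+1}\ge\frac{(\E N)^2}{\E N(N+1)}\ge\frac{\theta}{\theta+5}.
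  \]
  Hence $\E\frac1{N+1}\le(1+\theta/5)^{-1}$, and the claim follows.
\end{proof}

\section{Regularized determinant of shifts}\label{se:det}

Let $G$ be an $n\times n$ matrix of independent uniform signs, independent of
$X$, with rows $G_i$. Write $\E_G$ for the expectation over $G$ alone. In the
expansion
\[
  \det(G-w\id)=\sum_{S\subset\{1,\ldots,n\}}(-w)^{n-|S|}
  \sum_{\tau\in\mathrm{Sym}(S)}\sgn(\tau)\prod_{i\in S}G_{i\tau(i)},
\]
the products are orthonormal random variables. This gives the classical formula
\begin{equation}\label{eq:W}
  W_n:=\E|\det(G-w\id)|^2=n!\sum_{l=0}^n\frac{(n|z|^2)^l}{l!}.
\end{equation}

\begin{theorem}[Regularized determinant]\label{th:det}
  Let $z\in\C$ and $\eta=n^{-10\log n}$. If $n$ is large enough in terms of $z$
  and \textup{(A1)--(A3)} hold, then
  \[
    \E\big|\log\det(MM^*+\eta^2\id)-\log W_n\big|\le\frac{Cn}{\log n}.
  \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:det}]
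  Let $\Gamma$ denote the Gram determinant of a family of vectors of $\C^{2n}$.
  Adding a vector to a family multiplies $\Gamma$ by its squared distance to the
  span of the family. Consider
  \[
    u_i=(R_i,\eta e_i),\qquad g_i=(G_i-we_i,0),
  \]
  so that $\Gamma(u_1,\ldots,u_n)=\det(MM^*+\eta^2\id)$ and
  $\E_G\Gamma(g_1,\ldots,g_n)=W_n$.

  For a subspace $H\subset\C^{2n}$, let $P_H$ be the upper left $n\times n$
  block of the orthogonal projection onto $H^\perp$. Then $0\le P_H\le\id$ and
  $\tr P_H\ge n-\dim H$. Suppose that $H$ is spanned by some of the vectors
  $u_j,g_j$ with $j\ne i$, and that $\dim H<n$. Since $(0,e_i)$ is orthogonal to
  $H$, and $G_i$ is independent of $H$ with mean zero and covariance $\id$,
  \begin{align}
    \dist(u_i,H)^2&=\eta^2+R_i^*P_HR_i\in[\eta^2,n^3],\label{eq:du}\\
    \E_{G_i}\dist(g_i,H)^2&=\tr P_H+|w|^2(P_H)_{ii}\in[1,n^3].\label{eq:dg}
  \end{align}

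  Set $m=\lceil n/\log^3n\rceil$ and $r=n-m$, and define
  \[
    Z_k=\E_G\,\Gamma(u_1,\ldots,u_k,g_{k+1},\ldots,g_r),\qquad 0\le k\le r.
  \]
  Adding the last $m$ vectors one at a time and using \eqref{eq:du} and
  \eqref{eq:dg}, we get
  \[
    |\log\det(MM^*+\eta^2\id)-\log Z_r|+|\log W_n-\log Z_0|
    \le Cm\log^2n\le\frac{Cn}{\log n}.
  \]
  It is therefore enough to show that, for $1\le k\le r$,
  \begin{equation}\label{eq:step}
    \E\Big|\log\frac{Z_k}{Z_{k-1}}\Big|\le C\log^{-3/2}n .
  \end{equation}

  Let $H$ be the span of $u_1,\ldots,u_{k-1},g_{k+1},\ldots,g_r$, and let $V$ be
  the Gram determinant of these vectors. By \eqref{eq:du} and \eqref{eq:dg},
  $\E_GV>0$. Define
  \[
    T=\Big(\frac{\E_G(VP_H)}{\E_GV}\Big)^{1/2}.
  \]
  This matrix depends only on $X_1,\ldots,X_{k-1}$. Its square is an average of
  matrices $P_H$ with $\dim H\le n-m$, so
  \[
    \|T\|\le1,\qquad\|T\|_{\HS}^2\ge m .
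  \]
  Multiply \eqref{eq:du} and \eqref{eq:dg}, with $i=k$, by $V$ and average over
  $G$. This gives
  \[
    \frac{Z_k}{Z_{k-1}}=\frac{F^2}{D^2},\quad\text{where}\quad
    F^2=\eta^2+|TR_k|^2,\quad D^2=\|T\|_{\HS}^2+|w|^2|Te_k|^2 .
  \]
  Condition on the contents of all rows and on $X_1,\ldots,X_{k-1}$. By
  \eqref{eq:indep} we may apply Lemma~\ref{le:norm} with $\xi=X_k$ and
  $h=-we_k$. Using $D\ge\sqrt m$, then \eqref{eq:content} and (A3), we obtain
  \[
    \E\Big|\frac FD-1\Big|
    \le\frac{\eta+6K+1+\sqrt n\,\E|\mu(X_k)|}{\sqrt m}+\E|\sigma(X_k)-1|
    \le\frac{CK}{\sqrt m}\le C\log^{-7/2}n .
  \]
  Finally, $F/D\ge\eta n^{-3/2}$, and $|\log t|\le C(\log n)^2\,|t-1|$ for all
  $t\ge\eta n^{-3/2}$. This proves \eqref{eq:step}.
\end{proof}

\section{Proof of Theorem \ref{th:ssv} (smallest singular value)}\label{se:ssv}

Fix $z\ne0$. We bound $M$ only through the trivial estimate
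\begin{equation}\label{eq:crude}
  |Mv|_\infty\le(nK+|w|)\,|v|_\infty\le n^2|v|_\infty .
\end{equation}
Call row $i$ \emph{good} if $\sigma(X_i)^2\ge3/4$. By \eqref{eq:content} and
(A3),
\begin{equation}\label{eq:good}
  \p(\text{row $i$ is not good})\le C\log^{-5}n .
\end{equation}
Let $J$ be the largest integer with $2^J\le n/\log^3n$, and set
\[
  \rho_j=n^{-3(j+1)},\qquad \ell=2^J,\qquad \rho=\rho_J .
\]
Let $\mathcal E$ be the event that every $v\in\C^n$ with
\begin{equation}\label{eq:null}
  |v|_\infty=1\quad\text{and}\quad\max_{i<n}|(Mv)_i|\le\rho
\end{equation}
is $(\ell,\rho)$-spread. This event depends only on the first $n-1$ rows.

\begin{lemma}[Almost null vectors are spread]\label{le:spread}
  We have $\p(\mathcal E^c)\le C\log^{-5}n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:spread}]
  For $0\le j<J$ and $k=2^j$, let $\mathcal N_j$ be the set of
  $(k,\rho_j/2)$-spread vectors $u$ that have coordinates in
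  $\rho_{j+1}(\Z+\mathrm i\Z)$, satisfy $|u|_\infty\le2$, and are constant
  outside some set of $4k$ indices. Then
  \[
    \#\mathcal N_j\le n^{4k}(5/\rho_{j+1})^{2(4k+1)}\le e^{Ck\log^2n}.
  \]
  By \eqref{eq:good} and Markov's inequality, with probability at least
  $1-C\log^{-5}n$ there are at least $n/2$ good rows among the first $n-1$.
  Condition on contents for which this holds. By \eqref{eq:indep} and
  Lemma~\ref{le:smallball}, each $u\in\mathcal N_j$ satisfies
  $\max_{i<n}|(Mu)_i|<\rho_j/4$ with probability at most
  \[
    \Big(1+\frac k{40K^2}\Big)^{-n/4}
    \le\Big(1+\frac{k\log^3n}{40n}\Big)^{-n/4}\le e^{-ck\log^3n}.
  \]
  Here we used $K^2\le n/\log^3n$ and $k\le n/\log^3n$. A union bound now shows
  that, with probability at least $1-C\log^{-5}n$,
  \begin{equation}\label{eq:net}
    \max_{i<n}|(Mu)_i|\ge\rho_j/4
    \quad\text{for all $0\le j<J$ and all $u\in\mathcal N_j$.}
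  \end{equation}

  Assume \eqref{eq:net}, and let $v$ satisfy \eqref{eq:null}. We prove by
  induction that $v$ is $(2^j,\rho_j)$-spread for $j=0,\ldots,J$.

  If this fails for $j=0$, then all coordinates of $v$ are within $\rho_0$ of a
  number of modulus one. By \eqref{eq:crude},
  $|(M\one)_i|\le\rho+n^2\rho_0\le1$ for all $i<n$. This is impossible, because
  (A1) and (A3) give
  \[
    \Big|\frac1{n-1}\sum_{i<n}(M\one)_i\Big|
    =\Big|w+\frac1{n-1}\sum_aX_{na}\Big|\ge|z|\sqrt n-2K>1 .
  \]

  Next let $j<J$ and $k=2^j$, and suppose that $v$ is $(k,\rho_j)$-spread but
  not $(2k,\rho_{j+1})$-spread. A maximal family of disjoint pairs with
  $|v_a-v_b|\ge\rho_{j+1}$ covers fewer than $4k$ indices. The remaining
  coordinates are within $\rho_{j+1}$ of each other. Replace them all by one of
  them, and then round every coordinate to the lattice
  $\rho_{j+1}(\Z+\mathrm i\Z)$. The resulting vector $u$ satisfies
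  $|u-v|_\infty\le2\rho_{j+1}$, so it belongs to $\mathcal N_j$. By
  \eqref{eq:crude},
  \[
    \max_{i<n}|(Mu)_i|\le\rho+2n^2\rho_{j+1}\le3\rho_j/n<\rho_j/4,
  \]
  which contradicts \eqref{eq:net}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ssv}]
  Let $d_i$ be the distance from $R_i$ to the span of the other rows of $M$. The
  law of $M$ is invariant under simultaneous permutations of rows and columns,
  so the $d_i$ are identically distributed.

  Choose $v$, as a measurable function of the first $n-1$ rows, with
  $|v|_\infty=1$ and $(Mv)_i=0$ for $i<n$. Then $|(Mv)_n|\le\sqrt n\,d_n$, and
  on $\mathcal E$ the vector $v$ is $(\ell,\rho)$-spread. Given the first $n-1$
  rows, $X_n$ is a shuffle of its content. By Lemma~\ref{le:spread},
  \eqref{eq:good} and Lemma~\ref{le:smallball},
  \begin{equation}\label{eq:dist}
    \p\Big(d_n<\frac\rho{2\sqrt n}\Big)
    \le C\log^{-5}n+\Big(1+\frac\ell{40K^2}\Big)^{-1/2}\le C\log^{-7/2}n,
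  \end{equation}
  since $\ell/K^2\ge\frac12\log^7n$.

  Now suppose that $s_n(M)\le\rho^2/(5n)$. Then there is $u$ with
  \[
    |u|_\infty=1,\qquad
    \Big|\sum_iu_iR_i\Big|=|M^\top u|\le\frac{\rho^2}{5\sqrt n}\le\rho .
  \]
  The matrix $M^\top$ has the same law as $M$. So, by Lemma~\ref{le:spread}, we
  may assume that $u$ is $(\ell,\rho)$-spread, after discarding an event of
  probability at most $C\log^{-5}n$. Then at least $\ell$ indices $i$ satisfy
  $|u_i|\ge\rho/2$, and for each of them
  $d_i\le|M^\top u|/|u_i|<\rho/(2\sqrt n)$. Markov's inequality and
  \eqref{eq:dist} give
  \[
    \p\Big(s_n(M)\le\frac{\rho^2}{5n}\Big)
    \le C\log^{-5}n+\frac n\ell\,C\log^{-7/2}n\le C\log^{-1/2}n .
  \]
  It remains to note that $\rho^2/(5n)\ge n^{-6\log_2n-2}\ge n^{-9\log n}$ for
  large $n$.
\end{proof}

\section{Proof of Theorem \ref{th:circ} (circular law for shuffled matrices)}
\label{se:circ}

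For an $n\times n$ matrix $A$, let
\[
  L_A(z)=\frac1n\log|\det(A-z\id)|=\int\log|z-\lambda|\,d\nu_A(\lambda).
\]
The corresponding potential of $\nucirc$ is
\[
  U(z)=\int\log|z-\lambda|\,d\nucirc(\lambda)=
  \begin{cases}
    (|z|^2-1)/2&\text{if $|z|\le1$,}\\
    \log|z|&\text{if $|z|>1$.}
  \end{cases}
\]
The following standard lemma goes back to Girko. We prove it as in
\cite[Theorem~2.1]{TV}.

\begin{lemma}[From determinants to eigenvalues]\label{le:girko}
  Let $A_n$ be random $n\times n$ matrices with $\|A_n\|_{\HS}^2\le n$. If
  $L_{A_n}(z)\to U(z)$ in probability for every $z\ne0$, then
  $\nu_{A_n}\weak\nucirc$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:girko}]
  Let $\varphi$ be a smooth function supported in a disc $\Omega$. We have
  $\int_\Omega\log^2|z-\lambda|\,dz\le C_\Omega(1+|\lambda|^2)$, where $C_\Omega$
  depends only on $\Omega$. Schur's inequality gives
  $\int|\lambda|^2d\nu_{A_n}\le\frac1n\|A_n\|_{\HS}^2\le1$. So
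  $\int_\Omega L_{A_n}^2\,dz\le2C_\Omega$ by Jensen's inequality. With respect to
  the finite measure $\p\otimes dz|_\Omega$, the functions $L_{A_n}-U$ are thus
  bounded in $L^2$ and tend to zero in measure. Hence they tend to zero in
  $L^1$, and
  \[
    \int\varphi\,d\nu_{A_n}-\int\varphi\,d\nucirc
    =\frac1{2\pi}\int_\Omega(L_{A_n}-U)\,\Delta\varphi\,dz\longrightarrow0
  \]
  in probability. Since $\nucirc$ is a probability measure, the convergence
  extends to all bounded continuous test functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:circ}]
  Fix $z\ne0$. The largest term of the sum in \eqref{eq:W} has index
  $l=\min(n,\lfloor n|z|^2\rfloor)$, so Stirling's formula gives
  \[
    \frac1{2n}\log\frac{W_n}{n^n}\longrightarrow U(z).
  \]
  On the event $s_n(M)>n^{-9\log n}$ we have
  \[
    0\le\log\det(MM^*+\eta^2\id)-\log|\det M|^2\le\frac{n\eta^2}{s_n(M)^2}\le1 .
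  \]
  Since $L_{A^{(n)}}(z)=\frac1{2n}\log(|\det M|^2/n^n)$, Theorems~\ref{th:ssv}
  and~\ref{th:det} show that, for every $\varepsilon>0$,
  \begin{equation}\label{eq:uniform}
    \sup_{\bfx^{(n)}}\p\big(|L_{A^{(n)}}(z)-U(z)|>\varepsilon\big)
    \longrightarrow0 .
  \end{equation}
  The supremum is over all matrices satisfying (A1)--(A3). As
  $\|A^{(n)}\|_{\HS}^2=n$, Lemma~\ref{le:girko} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:circ2} (circular law for exchangeable matrices)}
\label{se:circ2}

\begin{proof}[Proof of Theorem \ref{th:circ2}]
  We condition as in \cite{ACW}. The matrix $\sqrt nB^{(n)}$ has exchangeable
  entries and satisfies (A1) and (A2). By a union bound and Markov's inequality,
  it violates (A3) with probability
  \[
    \mathcal O\Big(n^2\big(n^{-1/2}\log^5n\big)^{4+\delta}\Big)=o(1).
  \]
  Its law is unchanged if its entries are permuted by an independent uniform
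  permutation. Given $B^{(n)}$, the permuted matrix is of the form
  \eqref{eq:model} with $\bfx^{(n)}=\sqrt nB^{(n)}$. Hence \eqref{eq:uniform}
  implies that $L_{B^{(n)}}(z)\to U(z)$ in probability for every $z\ne0$. Since
  $\|B^{(n)}\|_{\HS}^2=n$, Lemma~\ref{le:girko} applies.
\end{proof}

\end{document}
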